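\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\M}{\mathsf{M}}

\title{Identifying Random Graphs from Eigenspaces: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the question of whether a weighted graph on $N$ vertices with no self-loops is determined, up to scale, by the eigenspaces of its adjacency matrix. De Castro, Espinasse and Rochet proved that, in the Erd\H{o}s-R\'enyi model, this property has a sharp threshold at edge probability $\log N/N$. Their proof rests on the Hamiltonicity theorem for random graphs.

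We give a short proof that needs no spanning structure and no theorem from random graph theory. By differentiating the inverse of a principal submatrix with respect to one edge weight, we show that every fully indecomposable graph containing a triangle is identifiable. The threshold then follows from a union bound and Chebyshev's inequality.
\end{abstract}

\section{Presentation}

Data collected on a network often reveal the eigenspaces of its weighted adjacency matrix $\W$ but not its eigenvalues. This is the case for stationary signals on graphs \citep{segarra} and for Markov chains sampled at random times \citep{barsotti}, where one can only estimate an unknown function of $\W$. It is then natural to ask whether the absence of self-loops suffices to single out $\W$, up to scale, among the matrices that commute with it.

The main identifiability theorem of \citet{dcer} states that, in the Erd\H{o}s-R\'enyi model, the answer switches from no to yes at edge probability $\log N/N$. They show that it is enough to find a nested sequence of invertible principal submatrices, one of each size. They read this sequence off a spanning \emph{kite}, that is, a triangle with a path attached. The kite is obtained by adding a second round of random edges to a Hamiltonian cycle, so the hard part of their proof lies in the Hamiltonicity theorem for random graphs \citep{ks,bollobas}. We know of no other proof.

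In this paper, we observe that the sequence can be built greedily. Start from a triangle. Given an invertible principal submatrix, let $R$ be the set of indices whose deletion leaves it invertible. Any new neighbor of $R$ can be appended, and a short computation shows that $R$ has at most $|R|$ neighbors among the indices already used. Hence the construction never stops in a graph where sets have more neighbors than elements. Section~\ref{sec:model} states the results and Section~\ref{sec:discussion} compares the two approaches. The complete proof is in Appendix~\ref{app} and relies on no external result beyond elementary linear algebra and probability.

Several ingredients come from earlier work. The use of nested submatrices (Lemma~\ref{l:border}, which we reprove) and the obstruction given by two isolated vertices are due to \citet{dcer}, and the genericity argument appears in \citet{barsotti}. The closest related topic is the stability of sparse linear systems, where similar nested sequences start from a self-loop \citep{belabbas13}. They were studied for symmetric patterns by \citet{kb} and for random patterns by \citet{bk} and \citet{belabbas26}. Our union bound is of the kind used by \citet{er} and \citet{bk}. The step that we believe to be new is Lemma~\ref{l:grow}. It is a linear-algebraic analogue of the lemma of \citet{posa} on endpoints of longest paths, and the idea of reading combinatorial information from the inverse of a symbolic matrix is familiar from \citet{rv}.

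\section{Model and Identifiability}
\label{sec:model}

\subsection{The Model}

Let $G$ be a simple graph on $[1,N]=\{1,\dots,N\}$, with $N\geq3$. A \emph{weighting} of $G$ is a real symmetric $N\times N$ matrix whose $(i,j)$-entry is zero unless $ij$ is an edge. In particular, its diagonal is zero. The weightings form a vector space with one coordinate per edge, which we endow with the Lebesgue measure. We write $G(N,p)$ for the random graph in which each pair of vertices is an edge with probability $p$, independently of the others.

\subsection{Identifiability}

The following notion is that of \citet[Section 2.2]{dcer}.

\begin{definition}[Diagonal identifiability]
A weighting is \emph{identifiable} if every symmetric matrix with zero diagonal that commutes with it is one of its scalar multiples. The graph $G$ is \emph{diagonally identifiable} if almost all its weightings are identifiable.
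\end{definition}

For $X\subseteq[1,N]$, let $\Gamma(X)$ be the set of vertices having at least one neighbor in $X$. Note that $\Gamma(X)$ may meet $X$.

\begin{definition}[Full indecomposability]
The graph $G$ is \emph{fully indecomposable} if
\begin{equation}
\label{H}\tag{$\mathbf{H}_\Gamma$}
|\Gamma(X)|>|X|\qquad\text{whenever } X\neq\emptyset \text{ and } \Gamma(X)\neq[1,N].
\end{equation}
\end{definition}

This is the classical requirement that the adjacency matrix have no $r\times s$ zero submatrix with $r,s\geq1$ and $r+s=N$. It leads to the following criterion, proved in Section~\ref{sec:criterion}.

\begin{proposition}
\label{p:criterion}
A fully indecomposable graph that contains a triangle is diagonally identifiable.
\end{proposition}

Both hypotheses are easy to check in a random graph, and we recover the phase transition (see Section~\ref{sec:final}).

\begin{theorem}[\citealp{dcer}]
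\label{t:main}
Fix $\varepsilon>0$, and let $\pi_N$ be the probability that $G(N,p_N)$ is diagonally identifiable. As $N\to\infty$,
\begin{itemize}
\item $\pi_N\to1$ if $p_N\geq(1+\varepsilon)\log N/N$,
\item $\pi_N\to0$ if $p_N\leq(1-\varepsilon)\log N/N$.
\end{itemize}
\end{theorem}

\section{Discussion}
\label{sec:discussion}

Three steps of the original argument are no longer needed: the Hamiltonicity theorem, the two-round exposure that produces the kite, and the necessary condition based on the characteristic polynomial. The first two are replaced by Lemma~\ref{l:grow} and direct counting, and the third by an explicit commuting matrix. Nothing is lost in precision. Indeed, Proposition~\ref{p:random} applies as soon as $Np_N-\log N-\log\log N\to\infty$, which is the range obtained from kites in \citet[Appendix A.3]{dcer}. We do not study what happens closer to the threshold.

The criterion also covers graphs without a spanning kite. A connected regular graph that is not bipartite is fully indecomposable \citep{aaghabali}, so every connected regular graph with a triangle is diagonally identifiable. For instance, take three copies of $K_4$, subdivide one edge in each, and join the three subdividing vertices to a new vertex. This cubic graph is diagonally identifiable although it has no Hamiltonian path. On the other hand, a kite with $N\geq4$ has a vertex of degree one and violates \eqref{H}, so neither sufficient condition contains the other.

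\appendix

\section{Establishing the Diagonal Identifiability}
\label{app}

\subsection{Adding one vertex}

Attach an indeterminate $t_{ij}=t_{ji}$ to each edge $ij$ of $G$. From now on, $\W$ is the matrix with entries $t_{ij}$ on the edges and $0$ elsewhere, and we work over the field of real rational functions in these indeterminates. Thus, ``$=0$'' means ``vanishes identically''. For $V\subseteq[1,N]$, let $\W_V$ be the principal submatrix indexed by $V$. We call $V$ \emph{invertible} if $\det\W_V\neq0$.

For a square matrix $\mathsf B$, let $\kappa(\mathsf B)$ be the dimension of the kernel of the linear map $\A\mapsto\A\mathsf B-\mathsf B\A$ on symmetric matrices with zero diagonal. The minors of this map are polynomials in the entries of $\mathsf B$. Therefore, setting some indeterminates to zero cannot decrease $\kappa(\W_V)$, and almost every weighting of $G$ has the same value of $\kappa$ as $\W$. A non-zero weighting lies in its own kernel, so that
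\begin{equation}
\label{e:generic}
\text{if $G$ has an edge and $\kappa(\W)\leq1$, then $G$ is diagonally identifiable.}
\end{equation}

\begin{lemma}[after \citealp{dcer}]
\label{l:border}
If $V$ is invertible and $w\notin V$, then $\kappa(\W_{V\cup\{w\}})\leq\kappa(\W_V)$.
\end{lemma}

\begin{proof}
Set to zero the indeterminates of the edges at $w$, which cannot decrease $\kappa$. The matrices
\[
\begin{bmatrix}\W_V&0\\0&0\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}\A&a\\a^\top&0\end{bmatrix}
\]
commute exactly when $\A\W_V=\W_V\A$ and $\W_Va=0$, and the last equation means $a=0$.
\end{proof}

\begin{lemma}
\label{l:grow}
Let $V$ be invertible, with $|V|\geq2$, and let $R=\{u\in V: V\setminus\{u\}\text{ is invertible}\}$. Then
\begin{enumerate}
\item[(i)] $V\cup\{w\}$ is invertible for every $w\in\Gamma(R)\setminus V$,
\item[(ii)] $|\Gamma(R)\cap V|\leq|R|$.
\end{enumerate}
\end{lemma}

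\begin{proof}
(i) Let $u\in R$ be a neighbor of $w$. The coefficient of $t_{uw}^2$ in $\det\W_{V\cup\{w\}}$ is $-\det\W_{V\setminus\{u\}}\neq0$.

(ii) Put $\M=\W_V^{-1}$. By Cramer's rule, $R=\{u\in V:\M_{uu}\neq0\}$. We claim that
\[
\M_{ix}=0\qquad\text{for all } x\in\Gamma(R)\cap V \text{ and } i\in V\setminus R.
\]
Choose a neighbor $u\in R$ of $x$, and write $\partial=\partial/\partial t_{ux}$. The identity $\partial\M=-\M(\partial\W_V)\M$ gives
\[
\partial\M_{ii}=-2\,\M_{ix}\M_{iu},
\qquad
\partial\M_{iu}=-\M_{ix}\M_{uu}-\M_{iu}\M_{xu}.
\]
Suppose that $\M_{ix}\neq0$. Since $\M_{ii}=0$, the first equation forces $\M_{iu}=0$. The second one then forces $\M_{uu}=0$, contradicting $u\in R$. This proves the claim.

The columns of $\M$ indexed by $\Gamma(R)\cap V$ are thus supported on $R$. As they are linearly independent, there are at most $|R|$ of them.
\end{proof}

\subsection{Proof of Proposition~\ref{p:criterion}}
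\label{sec:criterion}

We build invertible sets $V_2\subset V_3\subset\dots\subset V_N=[1,N]$ with $|V_k|=k$. Let $V_3=\{a,b,c\}$ be a triangle and $V_2=\{a,b\}$. The corresponding determinants are $2t_{ab}t_{bc}t_{ca}$ and $-t_{ab}^2$.

Given $V_{k-1}\subset V_k$ with $3\leq k<N$, apply Lemma~\ref{l:grow} to $V=V_k$. The set $R$ is not empty, as it contains the vertex of $V_k\setminus V_{k-1}$. If $\Gamma(R)$ were contained in $V_k$, then (ii) would contradict \eqref{H}. So there is a vertex $w\in\Gamma(R)\setminus V_k$, and $V_{k+1}=V_k\cup\{w\}$ is invertible by (i).

The symmetric $2\times2$ matrices with zero diagonal form a line, so Lemma~\ref{l:border} yields
\[
\kappa(\W)\leq\kappa(\W_{V_{N-1}})\leq\dots\leq\kappa(\W_{V_2})=1.
\]
We conclude by \eqref{e:generic}. \qed

\subsection{Full indecomposability of random graphs}

\begin{proposition}
\label{p:random}
Write $p=p_N$ and $d=Np$. If $d\to\infty$ and $Nde^{-d}\to0$, then $G(N,p)$ is fully indecomposable and contains a triangle with probability tending to $1$.
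\end{proposition}

\begin{proof}
We may assume that $N\geq8$ and $d\geq1$. If \eqref{H} fails for $X$, put $Y=[1,N]\setminus\Gamma(X)$. Then $X$ and $Y$ are non-empty, possibly overlapping sets with $|X|+|Y|\geq N$, and no edge joins a vertex of $X$ to a vertex of $Y$. These properties are symmetric in $X$ and $Y$, so we may assume that $k:=|X|\leq|Y|$. They also imply $|\Gamma(X)|\leq N-|Y|\leq k$.

\emph{Case $k>N/4$.} At least $|X|(|Y|-1)/2\geq N^2/64$ prescribed pairs are non-edges. There are at most $4^N$ choices for $(X,Y)$, so this case has probability at most $(4e^{-d/64})^N\to0$.

\emph{Case $k\leq N/4$.} The vertices outside a fixed set $X$ belong to $\Gamma(X)$ independently, each with probability $1-(1-p)^k\leq kp$, and at most $k$ of them do so. For a given $k$, the probability that such a set exists is therefore at most
\[
\binom Nk\sum_{b=0}^k\binom Nb(kp)^b(1-p)^{k(N-2k)}\leq h(k)^k,
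\qquad
h(k):=e^2d\,\frac Nk\,e^{-d+2pk},
\]
where we used $\binom Nk\leq(eN/k)^k$ and $\sum_{b\leq k}(kd)^b/b!\leq(ed)^k$. As $\log h$ is convex on the real interval from $1$ to $N/4$, we have $h(k)\leq\eta$ with
\[
\eta:=\max\{h(1),h(N/4)\}\leq\max\big\{e^4Nde^{-d},\ 4e^2de^{-d/2}\big\}\longrightarrow0.
\]
Hence this case has probability at most $\sum_{k\geq1}\eta^k\to0$.

Finally, the number of triangles has mean $\mu=\binom N3p^3$. Its variance is at most $\mu(1+3Np^2)$, because a triple of vertices shares a pair with fewer than $3N$ other triples. By Chebyshev's inequality, the probability that there is no triangle is at most $(1+3Np^2)/\mu=O\big(d^{-3}+(Nd)^{-1}\big)\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
\label{sec:final}

If $d=Np_N\geq(1+\varepsilon)\log N$, then $Nde^{-d}\leq(1+\varepsilon)N^{-\varepsilon}\log N\to0$, since $x\mapsto xe^{-x}$ decreases for $x\geq1$. The first point follows from Propositions~\ref{p:criterion} and~\ref{p:random}.

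Now let $p=p_N\leq(1-\varepsilon)\log N/N$. The number $I$ of isolated vertices satisfies
\[
\nu:=\mathbb E[I]=N(1-p)^{N-1}\geq N^{\varepsilon-o(1)}\to\infty,
\qquad
\mathbb E[I(I-1)]=N(N-1)(1-p)^{2N-3}\leq\frac{\nu^2}{1-p}.
\]
Thus $\operatorname{Var}(I)=o(\nu^2)$, and with probability tending to $1$ there are two isolated vertices $i\neq j$. Let $\A$ have ones in positions $(i,j)$ and $(j,i)$, and zeros elsewhere. Its products with any weighting, in either order, are zero. It is not a multiple of a weighting, because $ij$ is not an edge. So no weighting is identifiable, which gives the second point. \qed

\end{document}
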